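\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{On the LZD and LZMW Grammars:\\ A Simpler Proof of Stronger Compression Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badkobeh et al.\ proved that, on strings of length $n$, the approximation ratios of the grammar compressors LZD and LZMW are $\Omega(n^{1/3})$ and $O((n/\log n)^{2/3})$. We give a short, self-contained proof of this theorem. Our hard strings are binary, each is defined by a one-line formula, and one induction analyzes both schemes. The same strings raise the lower bound to $\Omega(\sqrt{n}/\log^2 n)$. For LZMW, we also show that this is optimal up to a polylogarithmic factor.
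\end{abstract}

\section{Introduction}

The LZ78 algorithm~\cite{ZL78} builds each new dictionary entry from an old entry and a letter. Its descendants LZMW~\cite{MillerWegman} and LZD~\cite{GotoEtAl} build it from two old entries. Each of the three outputs a context-free grammar for its input, and so can be judged by its \emph{approximation ratio}: the worst-case quotient, over inputs of length $n$, of the size of this grammar and the size of a smallest one. Charikar et al.~\cite{CharikarEtAl} studied such ratios systematically, and the ratio of LZ78 is now known to be $\Theta((n/\log n)^{2/3})$~\cite{BannaiEtAl}.

Our subject is the theorem of Badkobeh, Gagie, Inenaga, Kociumaka, Kosolobov, and Puglisi~\cite[Section~2]{BadkobehEtAl} that the ratios of LZD and LZMW are $\Omega(n^{1/3})$ and $O((n/\log n)^{2/3})$. (Their results on running time are independent of it and are not considered here.) The difficult half is the lower bound. It uses four-letter strings in which a three-part prefix trains the dictionary, and a periodic suffix is then parsed with a different shift in each period. Each part needs its own analysis. This is outlined for LZMW and omitted for LZD, and both constructions were checked by computer on small instances. G\"otz and K\"oppl~\cite{GotzKoppl} later proved the bound $\Omega(n^{1/3})$ on binary strings for LZD and two variants of it, again with a training prefix and a periodic part. We know of no better lower bound for either scheme.

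We show that one periodic pattern, repeated at doubling scales, can replace all of these parts. No separate training prefix is needed, there are no separators, and there is no shift to keep track of. Our results are the following.
\begin{enumerate}
\item Let $\ell$ run through $1,2,4,\ldots,k$. Then LZD and LZMW produce $\Theta(\sqrt n)$ phrases on the strings
\[
\prod_{\ell} a^{\ell}\,(ba^{\ell-1}ba^{3\ell})^{\ell}
\qquad\text{and}\qquad
\prod_{\ell} (ba^{2\ell})^{\ell}\,ba^{\ell-1},
\]
respectively, although both strings have grammars of size $O(\log^2 n)$. Hence both ratios are $\Omega(\sqrt n/\log^2 n)$ and, in particular, $\Omega(n^{1/3})$.
\item We prove the upper bound $O((n/\log n)^{2/3})$ for both schemes at once, which completes the theorem of~\cite{BadkobehEtAl}.
\item As a supplement, we show that the ratio of LZMW is $O(\sqrt n\log n)$. For this scheme, that closes the gap left in~\cite{BadkobehEtAl} up to a polylogarithmic factor.
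\end{enumerate}

Several ingredients are borrowed. Dictionary entries in which a marker moves through a run of $a$'s are used in the lower bound of~\cite{BadkobehEtAl}, which was itself inspired by~\cite{CharikarEtAl}. Filling the dictionary with strings of lengths $2,4,8,\ldots$ in turn is the method of the alphabet reduction in~\cite[Section~3]{BadkobehEtAl}. What we add is an order of filling that makes each stage periodic, so that the filling is already a hard instance. The second item is the counting argument of~\cite{CharikarEtAl}, as adapted in~\cite{BadkobehEtAl,GotzKoppl}; we only shorten it.

After the definitions, Section~\ref{sec-approx} proves the first two items. Section~\ref{sec-lzmw} proves the third, and Section~\ref{sec-conclusion} lists what remains open.

\subsection{Preliminaries}

Throughout, $s$ is a string of length $n\ge 2$ over an alphabet $\Sigma$, products of strings are concatenations, and logarithms are binary. A \emph{grammar} for $s$ is an acyclic context-free grammar that has one rule per nonterminal and generates $s$. Its \emph{size} is the total length of its right-hand sides, and $g$ denotes the least size of a grammar for $s$. It is convenient to describe the two schemes by one greedy process.

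\begin{definition}
Start with the \emph{dictionary} $\Sigma$, and repeatedly cut off the longest prefix of the unread part of $s$ that lies in the dictionary. Call the resulting strings $q_1,\ldots,q_t$ \emph{pieces}. Immediately after cutting $q_j$,
\begin{itemize}
\item \emph{LZMW} inserts $q_{j-1}q_j$ into the dictionary if $j\ge 2$;
\item \emph{LZD} inserts $q_{j-1}q_j$ into the dictionary if $j$ is even.
\end{itemize}
The \emph{phrases} of LZMW are the pieces. The phrases of LZD are $q_1q_2, q_3q_4,\ldots$, followed by $q_t$ alone if $t$ is odd.
\end{definition}

\begin{example}
LZD cuts $abbaaa\,aababaaa$ into the pieces $a,b,b,a,a,a,aa,ba,ba,aa$, so its phrases are $ab,ba,aa,aaba,baaa$. LZMW cuts $baab\,baaaabaaaaba$ into $b,a,a,b,ba,aa,ab,aa,aa,ba$.
\end{example}

The grammar output by either scheme has a start rule listing the phrases and a rule of length two for each insertion. Its size is therefore $\Theta(t)$, and our task is to estimate $t/g$. In~\cite{BadkobehEtAl} the input ends with a unique letter $\$$. Appending such a letter adds one piece and leaves the others unchanged, so this convention does not affect our results.

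\section{Approximating the Smallest Grammar}
\label{sec-approx}

For the lower bound, we make the parser insert every string of length $2,4,8,\ldots$ that contains at most one $b$.

\begin{theorem}\label{thm:lower}
For each of LZD and LZMW, there are binary strings of arbitrarily large length $n$ with $t=\Theta(\sqrt n)$ and $g=O(\log^2 n)$. Hence both approximation ratios are $\Omega(\sqrt n/\log^2 n)$.
\end{theorem}
\begin{proof}
Let $W_\ell$ be the set of strings in $\{a,b\}^\ell$ with at most one $b$. For a fixed $\ell$, we write its members as $e=a^\ell$ and $u_i=a^{i-1}ba^{\ell-i}$, where $1\le i\le \ell$. Then $W_1=\{a,b\}$, and $W_{2\ell}$ consists of the $2\ell+1$ distinct strings $eu_i$, $u_ie$, and $ee$. Define
\begin{alignat*}{2}
x_\ell &= a^{\ell}\,(ba^{\ell-1}ba^{3\ell})^{\ell} &&= (eu_1)(u_1e)\,(eu_2)(u_2e)\cdots(eu_\ell)(u_\ell e)\,(ee),\\
y_\ell &= (ba^{2\ell})^{\ell}\,ba^{\ell-1} &&= u_1\,e\;u_2\,e\cdots u_\ell\,e\;e\,u_1.
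\end{alignat*}
To check the equalities, count the $a$'s between consecutive $b$'s: there are $\ell-1$ in $u_iu_i$, there are $3\ell$ in $u_ieeu_{i+1}$, and there are $2\ell$ in both $u_ieu_{i+1}$ and $u_\ell eeu_1$. Call the factors $e$ and $u_i$ on the right \emph{blocks}. The display shows that
\begin{itemize}
\item[$(*)$] the parenthesized pairs of $x_\ell$ list $W_{2\ell}$ without repetition, and so do the pairs of adjacent blocks of~$y_\ell$.
\end{itemize}

Let $k\ge 2$ be a power of two. Take $s=x_1x_2x_4\cdots x_k$ for LZD and $s=y_1y_2y_4\cdots y_k$ for LZMW, and call the factor $x_\ell$ or $y_\ell$ \emph{round} $\ell$. This round has $\Theta(\ell)$ blocks of length $\ell$, so $s$ has $\Theta(k)$ blocks and $n=\Theta(k^2)$. The formula for a round involves at most four powers, with exponents at most $3k$, and repeated squaring turns it into a grammar of size $O(\log k)$. Thus $g=O(\log^2 n)$. It remains to prove that \emph{the pieces are exactly the blocks}.

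Suppose that this is so up to, but not including, a block $v$ of round $\ell$. By $(*)$, the dictionary consists of $W_1\cup W_2\cup W_4\cup\cdots\cup W_\ell$, the members of $W_{2\ell}$ inserted so far in this round, and, for LZMW only, pairs of blocks that cross a border between rounds. A border pair can never be used, because it occurs only once in $s$: the number of $a$'s between consecutive $b$'s is $0,1,3,7,\ldots$ at the successive borders and $2,4,8,\ldots$ inside the rounds.

So $v$ is in the dictionary, and it is the next piece unless the first $2\ell$ unread letters form an already inserted member $w$ of $W_{2\ell}$. We rule this out.
\begin{itemize}
\item \emph{LZD.} If $v$ opens a parenthesized pair, then $w$ is that pair, which is new by $(*)$. If $v$ closes a pair, then $w$ is $u_iu_i$ or $ee$; this includes the last block of the round, since $x_{2\ell}$ begins with $a^\ell$. But $u_iu_i$ has two $b$'s, and $ee$ is inserted only after the last block of the round has been cut.
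\item \emph{LZMW.} If $v$ is not the last block of the round, then $w$ consists of $v$ and the next block, and is new by $(*)$. Otherwise $w=u_1u_1$, since $y_{2\ell}$ begins with $ba^{\ell-1}$, and this string has two $b$'s.
\end{itemize}
Hence $v$ is the next piece, and the induction is complete.
\end{proof}

The upper bound rests on two standard facts about grammars, which we prove to keep the paper self-contained.

\begin{lemma}[\cite{CharikarEtAl}]\label{lem:count}
We have $g\ge\log n$. Moreover, for each $m\ge 2$, the string $s$ has at most $gm$ distinct substrings of length $m$.
\end{lemma}
\begin{proof}
Add the rules of a smallest grammar bottom-up. A rule of length $r$ multiplies the greatest length generated by a symbol by at most $2^r$, so $n\le 2^g$.

Given an occurrence of a substring of length $m$, take the lowest node of the derivation tree that covers it. The occurrence starts within some child of this node and extends beyond that child. The substring is determined by the position of this child in the right-hand sides ($g$ choices) and the number of letters taken from it (fewer than $m$ choices).
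\end{proof}

\begin{theorem}\label{thm:upper}
For both LZD and LZMW, every string of length $n$ satisfies $t/g=O((n/\log n)^{2/3})$.
\end{theorem}
\begin{proof}
Both schemes insert the strings $q_1q_2, q_3q_4,\ldots$. These are distinct: if $q_{2j-1}q_{2j}$ equalled an earlier one, then $q_{2j-1}$ would not have been the longest available prefix. They also occupy disjoint parts of $s$. So, for any real $L>0$, at most $n/L$ of them are longer than $L$, and by Lemma~\ref{lem:count} at most $gL^2$ of them are not. Taking $L=(n/g)^{1/3}$ and using $g\ge\log n$, we get
\[
\lfloor t/2\rfloor\le 2g\,(n/g)^{2/3}\le 2g\,(n/\log n)^{2/3}.\qedhere
\]
\end{proof}

\section{A Nearly Tight Bound for LZMW}
\label{sec-lzmw}

The theorem of~\cite{BadkobehEtAl} is now fully proved. This section shows that, for LZMW, no construction can improve the exponent in Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:lzmw}
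For LZMW, every string of length $n$ satisfies $t/g=O(\sqrt n\log n)$.
\end{theorem}
\begin{proof}
Call an index $i<t$ \emph{good} if $|q_{i+1}|\ge |q_i|/2$, and let $h$ be the number of good indices. Since the pieces have lengths between $1$ and $n$, at most $\log n$ consecutive indices below $t$ can fail to be good. Hence $t=O((h+1)\log n)$.

Fix an integer $L\ge 2$. At most $2n/L$ indices $i$ have $|q_iq_{i+1}|>L$, and fewer than $L$ have $q_i$ starting in the last $L-1$ positions of $s$. Group the remaining good indices $i$ by the substring of length $L$ that starts where $q_i$ starts. By Lemma~\ref{lem:count}, there are at most $gL$ groups.

Suppose that $i$ and $j\ge i+2$ lie in the same group. When $q_j$ is cut, the string $q_iq_{i+1}$ is in the dictionary and is a prefix of the unread text, so $|q_j|\ge|q_iq_{i+1}|\ge\frac32|q_i|$. Applying this to every second member of a group shows that the group has $O(\log n)$ members. Therefore $h=O(n/L+gL\log n)$. As $g\ge\log n$, we obtain $t/g=O(n/L+L\log^2 n)$, and the choice $L=1+\lceil\sqrt n/\log n\rceil$ gives the claim.
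\end{proof}

\section{Concluding Remarks}
\label{sec-conclusion}

By Theorems~\ref{thm:lower} and~\ref{thm:lzmw}, the approximation ratio of LZMW is $n^{1/2+o(1)}$, which is polynomially smaller than that of LZ78. The two bounds still differ by a factor of $\log^3 n$. The proof of Theorem~\ref{thm:lzmw} needs every pair of adjacent pieces to enter the dictionary, so it does not apply to LZD. For that scheme the exponent lies between $\frac12$ and $\frac23$, and we leave its value open.

\end{document}
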